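\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\tY}{\widetilde Y}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\obj}{obj}

\title{Kernel Embeddings in Time per Point\\ Sublinear in the Statistical Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sketching and sampling replace the kernel matrix of a dataset $X\in\RR^{d\times n}$ by an embedding of dimension about $s$, the statistical dimension. For polynomial and Gaussian kernels the fastest methods take time about $\nnz(X)+ns$. The dimension is optimal, and $ns$ is the size of the embedding. Yet linear regression needs only time $\nnz(X)+\poly(s)$. We ask which of these two bounds is the true cost of kernel methods.

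We show that neither is. For the polynomial kernel, the term $ns$ can be replaced by the \emph{geometric mean} of $\nnz(X)$ and $ns$, and also by $nd+ns^{2/3}$. These bounds omit a factor $s^\gamma$ for arbitrarily small $\gamma$, a polynomial in the degree, logarithms, and an additive $d\poly(s)$. In this time we approximate all ridge leverage scores, solve kernel ridge regression, and build an implicit subspace embedding. For the Gaussian kernel on data of any radius the cost per point is $d^3s^{1/2+\gamma}$. The regularization parameter otherwise enters only through logarithms. On the other hand, under the hyperclique hypothesis, time $nd+ns^{1/2-\gamma}+\poly(ds)$ is impossible already for the cubic kernel.
\end{abstract}

\section{Introduction}

Randomized numerical linear algebra separates the size of a dataset from the dimension of the model fitted to it. Clarkson and Woodruff \cite{CW13} showed that least squares regression can be solved approximately in the time needed to read the input, plus a polynomial in the dimension. When there are many points, the cost per point does not depend on the size of the model.

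No such result is known for kernel methods. Here the columns $x_1,\dots,x_n$ of $X\in\RR^{d\times n}$ are lifted to feature vectors $\phi_1,\dots,\phi_n$. For the polynomial kernel of degree $p$ the lifting is $\phi_i=x_i^{\otimes p}$. The size of the model is the statistical dimension $s$ of the kernel matrix. Following \cite{Pag13,PP13,ANW14}, Ahle, Kapralov, Knudsen, Pagh, Velingker, Woodruff and Zandieh \cite{AKK20} embedded the $\phi_i$ in dimension nearly linear in $s$ and polynomial in $p$. At constant accuracy their running time is
\begin{equation}\label{eq:old}
\poly(p,\log(nd))\cdot\big(\nnz(X)+ns\big).
\end{equation}
They obtained a similar bound for the Gaussian kernel on bounded data. Later work improved the dependence on $p$ and on the accuracy \cite{WZ20,SWYZ21}.

To our knowledge, every published method spends $\Omega(s)$ operations per point in the worst case.\footnote{The rank-$k$ corollary in \cite{AKK20} is stated without a factor $n$ on its $\poly(k,p,1/\eps)$ term. Its output is an $n\times k$ matrix, so that factor is needed.} There are two good reasons for this. An explicit embedding has $\Omega(ns)$ entries. Also, an algorithm that treats the kernel as a black box needs $\Omega(ns)$ evaluations to solve kernel ridge regression \cite{FWY19}. But kernels are used in order to fit models much larger than a single data point, and then $ns$ is the dominant term of \eqref{eq:old}. This leads to two questions.

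\begin{center}
\emph{Can polynomial and Gaussian kernel methods run in time per point that is polynomially smaller than the statistical dimension? Can that time be independent of it, as for linear methods?}
\end{center}

\subsection{Our Contributions}

The answer to the first question is yes. The answer to the second is no, under a standard hypothesis of fine-grained complexity.

Let $\Phi$ have columns $\phi_i$. Let $K=\Phi^\top\Phi$ and $C=\Phi\Phi^\top$. We write $A\approx_\eps A'$ for $(1-\eps)A'\preceq A\preceq(1+\eps)A'$.

\begin{defn}[Ridge leverage scores and statistical dimension]
For $\lambda>0$ let $\tau_i=\phi_i^\top(C+\lambda I)^{-1}\phi_i$ and $s_\lambda=\sum_i\tau_i=\tr(K(K+\lambda I)^{-1})$. We put $s=1+s_\lambda$.
\end{defn}

Fix any constant $\gamma\in(0,1/3]$. The degrees of the polynomials written $\poly(\cdot)$ may depend on $\gamma$. The notation $\tO$ hides factors polylogarithmic in $n,d,p,1/\eps$ and $2+\tr(K)/\lambda$. We assume $\nnz(X)\ge n$ and define
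\[
\cT(M)=\nnz(X)+M^{\gamma}\cdot\min\Big\{\sqrt{\nnz(X)\cdot nM},\ \ nd+nM^{2/3}\Big\}.
\]
The guarantees and running times in Theorems~\ref{thm:scores}--\ref{thm:gauss} hold with high probability, that is, with probability $1-n^{-c}$ for any fixed $c$. The algorithms are not given $s$.

\begin{thm}[Leverage scores]\label{thm:scores}
For every $X\in\RR^{d\times n}$, every $\lambda>0$ and the polynomial kernel of any degree $p$, one can compute $u_1,\dots,u_n$ with $\tau_i\le u_i\le200\,\tau_i$ in time $\tO\big(p^3\,\cT(s)+d\poly(ps)\big)$.
\end{thm}

The next theorem gives the spectral guarantee of \cite{AKK20}. When $n$ is large and the points have far fewer than $s$ nonzeros, it does so in less time than it takes to write the embedding down.

\begin{thm}[Implicit subspace embedding]\label{thm:embed}
In the same setting let $\eps\in(0,1/2]$. In time
$\tO\big(p^3\,\cT(s/\eps^2)+d\poly(ps/\eps)\big)$ one can construct a representation of a matrix $Z$ with $O(s\eps^{-1}\log n)$ rows and $n$ columns such that
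\[
Z^\top Z+\lambda I\approx_\eps K+\lambda I .
\]
In the same time one can multiply any vector by $Z$ or $Z^\top$. Given $y\in\RR^n$, one can also compute in the same time a vector $\tilde\alpha$ with
\begin{equation}\label{eq:dual}
\|\tilde\alpha-\alpha\|_{K+\lambda I}\le\eps\|\alpha\|_{K+\lambda I},\qquad\text{where }\alpha=(K+\lambda I)^{-1}y .
\end{equation}
\end{thm}

If the points have $b\le s$ nonzeros on average, the cost per point drops from $s$ to about $\sqrt{bs}$. For dense data with $d\ge s^{2/3}$, the leading term is almost linear in the size of the input.

\paragraph{The Gaussian kernel.} Our first bound for this kernel makes no assumption on the data.

\begin{thm}\label{thm:gauss}
Let $K_{ij}=e^{-\|x_i-x_j\|_2^2/2}$. The conclusions of Theorems~\ref{thm:scores} and~\ref{thm:embed} hold, with $200$ replaced by $600$, in the following running times. Here $M=s$ and $M=s/\eps^2$ respectively.
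\textbf{(1)} For every $X$, the time is $\tO\big(d^3nM^{1/2+\gamma}+\poly(dM)\big)$.
\textbf{(2)} If $\|x_i\|_2\le r$ for all $i$, the time is $\tO\big(q^4\,\cT(M)+d\poly(qM)\big)$, where $q=1+r^2$.
\end{thm}

\paragraph{A lower bound.} The \emph{hyperclique hypothesis} \cite{LVW18} says that for no constants $k>3$ and $\delta>0$ can a randomized algorithm detect a $k$-clique in a $3$-uniform hypergraph on $N$ vertices in time $O(N^{k-\delta})$.

\begin{thm}\label{thm:lower}
Let $\gamma\in(0,1/12]$ and $a\ge1$ be constants. Consider the kernel $\langle x,y\rangle^3$ with $\lambda\ge1/\poly(n)$. Suppose that constant-factor approximations of the $\tau_i$, or a vector satisfying \eqref{eq:dual} with $\eps=1/2$, can be computed with probability $9/10$ in time
$O\big(nds^{\gamma}+ns^{1/2-\gamma}+(ds)^a\big)$.
Then the hyperclique hypothesis is false.
\end{thm}

Thus, for dense data and up to factors $s^{o(1)}$, the best exponent $c$ in a running time $nd+ns^c+\poly(ds)$ lies between $1/2$ and $2/3$. We do not close this gap.

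\paragraph{Applications.} Sampling by ridge leverage scores reduces many kernel problems to instances of size $\tO(s/\eps^2)$. The accuracy then appears only in the additive term. Let $\obj(f)=\sum_i(\langle f,\phi_i\rangle-y_i)^2+\lambda\|f\|_2^2$.

\begin{cor}[Kernel ridge regression]\label{cor:krr}
For the polynomial kernel, in time $\tO(p^3\,\cT(s)+d\poly(ps/\eps))$ one can find a combination $\tilde f$ of $\tO(s/\eps)$ of the $\phi_i$ such that $\obj(\tilde f)\le(1+\eps)\min_f\obj(f)$ with probability $9/10$.
\end{cor}

Kernel PCA is similar. Let $\Phi_k$ be the best rank-$k$ approximation of $\Phi$. For $\lambda=\|\Phi-\Phi_k\|_F^2/k$ we have $s_\lambda\le2k$, and $\tO(k/\eps^2)$ points sampled by these scores preserve the cost of every rank-$k$ projection up to $1\pm\eps$ \cite{CMM17}. Given this $\lambda$ up to a constant factor, the leading term for rank-$k$ kernel PCA is therefore $p^3\,\cT(k)$.

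Our algorithms use fast matrix multiplication, and we count exact arithmetic operations. The sketch at their core is oblivious, but the final embedding $Z$ depends on the data.

\subsection{Technical Overview}

A recursive tensor sketch of width $m$ outputs $m$ numbers, so it cannot embed more than $m$ dimensions. A natural alternative is to sketch the two halves of the tensor separately and take the tensor product of the results. This gives $m^2$ features. With fast matrix multiplication, a linear function of these features can be evaluated on many points at cost about $m$ per point. However, the errors of the two halves add. Inner products have variance $1/m$, so nothing is gained.

\paragraph{A two-sided sketch.} We sketch all prefixes and all suffixes of the tensor, and combine them in an alternating sum in which the first-order errors cancel. Only products of a prefix error and a suffix error remain, and the variance falls to $O(p^2/m^2)$. So width $p\sqrt M$ gives variance $1/M$. Each positive term of the sum leaves one mode unsketched. A second cancellation compresses that mode and gives the running time $\cT(M)$.

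\paragraph{Removing the dependence on $\lambda$.} The sketch evaluates $\langle f,\phi_i\rangle$ with error $\|f\|_2\|\phi_i\|_2/\sqrt M$. This is far too large. A leverage score measures the distance from $\phi_i$ to the span of about $s$ landmarks, and this distance can be arbitrarily small compared with $\|\phi_i\|_2$. But on the landmarks we can afford to compute the error exactly. We sketch that error with fresh randomness, subtract it, and repeat. The process contracts once $M$ exceeds the number of landmarks by a constant factor. In the end the error at \emph{every} point is proportional to its distance from the span.

\paragraph{From one vector to all vectors.} These are second moment bounds for a fixed vector, and they do not bound the operator norm of the error. We locate the directions of large error by sampling rows, damp them, and pass them on to an independent sketch. After logarithmically many rounds the remainder is negligible.

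\subsection{Related Work}

\paragraph{Sketching and sampling for kernels.} Our prefix and suffix sketches are the recursive sketch of \cite{AKK20} on a path. Recent analyses of tensor-structured embeddings include \cite{CDF26,BM26}. Ridge leverage scores are used in \cite{AM15,MM17,CMM17,WZ20}. We take the idea of halving $\lambda$ from \cite{KLM14,WZ20}, and the estimation of scores by random projection from \cite{SS11}. When $\tr(K)/\lambda$ is much smaller than $n$, most points can be discarded at random \cite{RCCR18}. We make no such assumption. Fast products with Gaussian kernel matrices via density estimation are given in \cite{SSX25} for nonnegative vectors and in \cite{IKSW25} under a sparsity assumption.

\paragraph{Origins of the techniques.} Splitting monomials into two groups and applying fast matrix multiplication is classical in polynomial evaluation \cite{NZ04} and in correlation detection \cite{Val15,KKK18}. Left and right sketches with one open mode appear in streaming tensor train approximation \cite{KVV23}. Our alternating sum has the shape of the tangent space projector of \cite{LOV15}. The second cancellation is Smolyak's construction \cite{Smo63}, as used in multi-index Monte Carlo \cite{HNT16}. Refinement with fresh sketches resembles the iterative Hessian sketch \cite{PW16}.

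\paragraph{Lower bounds.} Earlier lower bounds concern very high accuracy \cite{BIS17}, black-box access to the kernel \cite{FWY19}, or relative-error low-rank approximation of $K$ itself \cite{MW17}. Theorem~\ref{thm:lower} holds at constant accuracy, with full access to the points.

\subsection{Organization}

Section~\ref{sec:prelim} collects basic tools. Section~\ref{sec:construct} defines the sketch and Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:sub} proves Theorems~\ref{thm:scores} and~\ref{thm:embed}. Section~\ref{sec:gauss} treats the Gaussian kernel. Appendix~\ref{sec:lower} proves the lower bound.

\section{Preliminaries}\label{sec:prelim}

We write $\otimes$ for the Kronecker product, $\circ$ for the entrywise product and $\oplus$ for the direct sum. The $i$th column of $X_1\odot\cdots\odot X_p$ is the tensor product of the $i$th columns of the factors. An unmarked norm is the Euclidean or operator norm, and $\|x\|_A^2=x^\top Ax$. For a random variable $\xi$ let $\|\xi\|_{L^2}=(\Ex\xi^2)^{1/2}$. Square roots, exponentials and rounding have unit cost.

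\begin{lem}[Batch product]\label{lem:batch}
Let $P,Q$ have $n'$ columns and at most $m$ rows. Then $\big((P^\top P)\circ(Q^\top Q)\big)v$ can be computed in time $O(n'm^{1+\gamma})+\poly(m)$.
\end{lem}
\begin{proof}
Entry $i$ is $P_i^\top\big(P\diag(v)Q^\top\big)Q_i$, where $P_i,Q_i$ are the $i$th columns. So two matrix products with dimensions $m,m,n'$ suffice. By Lotti and Romani \cite{LR83}, there is $c=c(\gamma)$ such that a product with dimensions $m,m,m^c$, in any order, takes $O(m^{c+1+\gamma})$ operations. Split the columns into blocks of size $m^c$.
\end{proof}

\begin{lem}[Sampling]\label{lem:sample}
Let $A=\sum_{i=1}^na_ia_i^\top$, $\theta>0$, and $w_i\ge a_i^\top(A+\theta I)^{-1}a_i$. Put $\pi_i=w_i/\sum_jw_j$. Let $B$ have $t$ independent columns, each equal to $a_i/\sqrt{t\pi_i}$ with probability $\pi_i$. If $t\ge c(1+\sum_iw_i)\log n$ for a large constant $c$, then $BB^\top+\theta I\approx_{1/2}A+\theta I$ with high probability.
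\end{lem}
\begin{proof}
Work in the span of the $a_i$ and conjugate by $(A+\theta I)^{-1/2}$. Then $BB^\top$ becomes a sum of independent positive semidefinite matrices of norm at most $\sum_iw_i/t$, and its mean is at most $I$. Apply the matrix Bernstein inequality \cite[Theorem 6.1.1]{Tro15}.
\end{proof}

A \textsf{CountSketch} with $m$ rows \cite{CCF02} maps $e_a$ to $\sigma(a)e_{h(a)}$. A degree two \textsf{TensorSketch} \cite{Pag13} maps $e_a\otimes e_c$ to $\sigma_1(a)\sigma_2(c)e_{h_1(a)+h_2(c)\bmod m}$. All signs and hash values are independent and uniform, and are drawn only for coordinates that occur. Both sketches satisfy $\Ex S^\top S=I$. By the FFT, a \textsf{TensorSketch} of $x\otimes y$ takes time $O(\nnz(x)+\nnz(y)+m\log m)$.

\begin{defn}[Second moment norm]
For a random square matrix $\Delta$, let $\nu(\Delta)$ be the supremum of $\|u^\top\Delta v\|_{L^2}$ over fixed unit vectors $u,v$.
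\end{defn}

The norm $\nu$ satisfies the triangle inequality and is unchanged by reordering tensor factors. The next lemma shows that errors on different factors multiply.

\begin{lem}\label{lem:mult}
\textbf{(a)} $\nu(\Delta\otimes I)\le\nu(\Delta)$, and $\nu(\bigoplus_a\Delta_a)\le\max_a\nu(\Delta_a)$.
\textbf{(b)} If $S$ is a \textsf{CountSketch} or a degree two \textsf{TensorSketch} with $m$ rows, independent of $\Delta$, then
\[
\nu\big(\Delta\otimes(S^\top S-I)\big)\le5\nu(\Delta)/\sqrt m .
\]
\end{lem}
\begin{proof}
Split unit vectors $u,v$ into blocks $u_a,v_a$. Part (a) follows from the triangle inequality and $\sum_a\|u_a\|\|v_a\|\le1$.

For (b), suppose that $\Gamma$ is independent of $\Delta$ and that $\Ex\langle\Gamma,A\rangle^2\le\kappa^2\|A\|_F^2$ for every fixed $A$. We have $u^\top(\Delta\otimes\Gamma)v=\langle\Gamma,A\rangle$ for $A_{ab}=u_a^\top\Delta v_b$, and $\Ex\|A\|_F^2\le\nu(\Delta)^2$. Hence $\nu(\Delta\otimes\Gamma)\le\kappa\,\nu(\Delta)$.

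For a \textsf{CountSketch} and $\Gamma=S^\top S-I$ we have $\Ex\langle\Gamma,A\rangle^2=\frac1m\sum_{a<b}(A_{ab}+A_{ba})^2$. So we may take $\kappa^2=2/m$.

For a \textsf{TensorSketch}, $S^\top S-I=\Gamma_1\otimes I+I\otimes\Gamma_2+\Gamma_{12}$. Here $\Gamma_1,\Gamma_2$ are \textsf{CountSketch} errors, and $\Gamma_{12}$ consists of the entries $((a,c),(b,e))$ with $a\ne b$ and $c\ne e$. Such an entry is $\sigma_1(a)\sigma_1(b)\sigma_2(c)\sigma_2(e)$ times the indicator of a collision of probability $1/m$. Distinct sign monomials are orthogonal, and each occurs in four entries. So $\kappa^2=4/m$ works for $\Gamma_{12}$. Conclude with (a) and $\sqrt2+\sqrt2+2<5$.
\end{proof}

\section{Construction of the Sketch}\label{sec:construct}

Our sketch is a random symmetric matrix $W$ on $(\RR^d)^{\otimes p}$. It plays the role of $\Pi^\top\Pi$ for an ordinary sketch $\Pi$, but it need not be positive semidefinite.

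\begin{defn}[Two-sided sketch $W_0$]
Let $S_1,\dots,S_p,S'_1,\dots,S'_p$ be independent degree two \textsf{TensorSketch} matrices with $m$ rows. Put $L_0=R_{p+1}=1$ and
\[
L_j=S_j(L_{j-1}\otimes I_d),\qquad R_j=S'_j(I_d\otimes R_{j+1}).
\]
Thus $L_j$ sketches modes $1,\dots,j$, and $R_j$ sketches modes $j,\dots,p$. On $(\RR^d)^{\otimes p}$ let $\cL_j=L_j^\top L_j\otimes I$ and $\cR_j=I\otimes R_j^\top R_j$. Define
\[
W_0=\sum_{j=1}^p\cL_{j-1}\cR_{j+1}-\sum_{j=2}^p\cL_{j-1}\cR_j .
\]
\end{defn}

The $j$th positive term is $F_j^\top F_j$, where $F_j=L_{j-1}\otimes I_d\otimes R_{j+1}$. The output of $F_j$ has three modes, which we compress further.

\begin{defn}[Three-mode sketch $V$]
Let $\Lambda=2^\ell$. For $r\in\{1,2,3\}$ and $0\le a\le\ell$, let $G_{r,a}=S^\top S$ for an independent \textsf{CountSketch} $S$ of mode $r$ with $2^a$ rows. Put $G_{r,-1}=0$, $G_{r,\ell+1}=I$ and $D_{r,a}=G_{r,a}-G_{r,a-1}$. Define
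\[
V=\sum_{\substack{a,b,c\ge0\\ a+b+c\le\ell}}D_{1,a}\otimes D_{2,b}\otimes D_{3,c}.
\]
\end{defn}

\begin{defn}[Sketch $W$]
Let $V_j$ be an independent three-mode sketch on the output space of $F_j$. Define
\[
W=\sum_{j=1}^pF_j^\top V_jF_j-\sum_{j=2}^p\cL_{j-1}\cR_j .
\]
\end{defn}

\section{Square-Root Dependence on the Inverse Variance}\label{sec:analysis}

This section proves the following theorem. Here $\tO$ also hides factors polylogarithmic in $M$.

\begin{thm}\label{thm:sketch}
For every $M\ge1$ there are $m=O(p\sqrt M)$ and $\Lambda=\tO(p^2M)$ such that
$\nu(W-I)\le1/\sqrt M$.
Moreover, let $\Phi=X_1\odot\cdots\odot X_p$ with $X_j\in\RR^{d\times n}$, and let $z\ge\max\{n,\nnz(X_1),\dots,\nnz(X_p)\}$. Then any vector can be multiplied by $\Phi^\top W\Phi$ in time
\[
\tO\Big(pz+p^3M^\gamma\min\big\{\sqrt{znM},\ nd+nM^{2/3}\big\}+\poly(pM)\Big).
\]
\end{thm}

\subsection{Second Moment}

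\begin{lem}\label{lem:fourth}
Let $m\ge25p$ and $F=L_i\otimes I\otimes R_j$ with $0\le i<j\le p+1$. For every fixed $u$ we have $\Ex\|Fu\|^2=\|u\|^2$ and $\Ex\|Fu\|^4\le e\|u\|^4$.
\end{lem}
\begin{proof}
$F$ is a product of at most $p$ independent matrices of the form $I\otimes S\otimes I$. Each preserves the squared norm in expectation, with relative variance at most $25/m$ by Lemma~\ref{lem:mult}. So each multiplies the fourth moment by at most $1+25/m$.
\end{proof}

\begin{lem}\label{lem:two}
If $m\ge25p$, then $\nu(W_0-I)\le30p/m$.
\end{lem}
\begin{proof}
Since $\cL_0=\cR_{p+1}=I$, telescoping first in $i$ and then in $j$ gives
\[
\sum_{1\le i<j\le p}(\cL_i-\cL_{i-1})(\cR_j-\cR_{j+1})
=\sum_{j=2}^p\cL_{j-1}(\cR_j-\cR_{j+1})-(\cR_2-I)=I-W_0 .
\]
Fix unit vectors $u,v$, and let $\xi_{ij}=u^\top(\cL_i-\cL_{i-1})(\cR_j-\cR_{j+1})v$. With $F=L_{i-1}\otimes I\otimes R_{j+1}$,
\[
\xi_{ij}=(Fu)^\top\Big((S_i^\top S_i-I)\otimes I\otimes(S_j'^\top S'_j-I)\Big)(Fv).
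\]
The middle matrix is independent of $F$, and its $\nu$-norm is at most $25/m$ by Lemma~\ref{lem:mult}. Lemma~\ref{lem:fourth} and the Cauchy--Schwarz inequality give $\Ex\xi_{ij}^2\le625e/m^2$.

The $\xi_{ij}$ are orthogonal. If $i<i'$, condition on every sketch except $S_{i'}$. This fixes $\xi_{ij}$, while $\xi_{i'j'}$ has conditional mean zero. If $j'<j$, argue in the same way with $S'_{j'}$. Hence $\nu(W_0-I)^2\le\binom p2\,625e/m^2\le900p^2/m^2$.
\end{proof}

\begin{lem}\label{lem:three}
$\nu(V-I)=O(\ell^2/\sqrt\Lambda)$.
\end{lem}
\begin{proof}
We have $D_{r,0}=I+(G_{r,0}-I)$, and $D_{r,a}=(G_{r,a}-I)-(G_{r,a-1}-I)$ for $1\le a\le\ell+1$. So Lemma~\ref{lem:mult} gives $\nu(\Delta\otimes D_{r,a})\le13\cdot2^{-a/2}\nu(\Delta)$ whenever $\Delta$ is independent of the sketches of mode $r$. Therefore the term indexed by $(a,b,c)$ has $\nu$-norm at most $13^3\,2^{-(a+b+c)/2}$. The terms with $0\le a,b,c\le\ell+1$ sum to $I$. Hence $\nu(V-I)\le13^3\sum_{k>\ell}(k+1)^22^{-k/2}$.
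\end{proof}

Take $m=\lceil60p\sqrt M\rceil$, so that $\nu(W_0-I)\le1/(2\sqrt M)$. We have $W-W_0=\sum_jF_j^\top(V_j-I)F_j$. Conditioning on $F_j$ and using Lemmas~\ref{lem:fourth} and~\ref{lem:three} gives $\nu(W-W_0)=O(p\ell^2/\sqrt\Lambda)$. This is at most $1/(2\sqrt M)$ for a power of two $\Lambda=\tO(p^2M)$, which we also choose to be at least $m^2$. This proves the first part of Theorem~\ref{thm:sketch}.

\subsection{Running Time}

The recursions for $L_j$ and $R_j$ give the sketches of all prefixes and suffixes of all columns of $\Phi$ in time $\tO(pz+pnm)$. Each matrix $\Phi^\top\cL_{j-1}\cR_j\Phi$ is the entrywise product of the Gram matrices of two such sketches. By Lemma~\ref{lem:batch} it can be applied in time $O(nm^{1+\gamma})+\poly(m)$.

Each $V_j$ is a signed sum of $O(\ell^3)$ terms $G_{1,a}\otimes G_{2,b}\otimes G_{3,c}$ with $a+b+c\le\ell$. One such term contributes the entrywise product of three Gram matrices. These come from \textsf{CountSketch}es of the prefix sketches, of $X_j$, and of the suffix sketches, which take time $O(z+nm)$ to compute. Delete their zero rows. Let the two outer matrices then have $m_1\ge m_2$ rows, and let the middle one have $m_3$ rows. The middle one has at most $z$ nonzeros, and
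\[
m_1\le m\le\sqrt\Lambda,\qquad m_3\le d,\qquad m_1m_2m_3\le\Lambda .
\]
There are three ways to use Lemma~\ref{lem:batch}. We state their costs without a factor $O(\Lambda^\gamma)$ and an additive $\poly(\Lambda)$.
\begin{enumerate}
\item[(i)] Form the column-wise tensor product of the middle matrix and the smaller outer matrix. Both remaining matrices have at most $\Lambda/m_1$ rows. The cost is $n\Lambda/m_1$.
\item[(ii)] Write the middle Gram matrix as a sum of rank-one matrices, one for each row $w$. The entrywise product with $ww^\top$ scales rows and columns by $w$. So apply the lemma to the outer matrices restricted to the support of $w$. The total cost is $zm_1$.
\item[(iii)] Form the column-wise tensor product of the two outer matrices. The cost is $n(m_1^2+d)$.
\end{enumerate}
The cheaper of (i) and (ii) costs at most their geometric mean $\sqrt{zn\Lambda}$. Using (i) when $m_1\ge\Lambda^{1/3}$ and (iii) otherwise costs at most $n(d+\Lambda^{2/3})$. Both bounds are at least $nm$. There are $\tO(p)$ terms, $\Lambda=\tO(p^2M)$, and $1+4/3+2\gamma\le3$. This completes the proof of Theorem~\ref{thm:sketch}.\qed

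\section{Sublinear Dependence on the Statistical Dimension $s_\lambda$}\label{sec:sub}

In this section $\Phi=X\odot\cdots\odot X$. We use three operations on it.
\begin{enumerate}
\item[(O1)] A product with $\Phi^\top W\Phi$, where $\nu(W-I)\le1/\sqrt M$. This takes time $\tO(p^3\cT(M)+\poly(pM))$.
\item[(O2)] The computation of $L_p\Phi$ with $m=25p$. This takes time $\tO(p^2\nnz(X))$.
\item[(O3)] The computation of one entry of $K$ or of $\Phi^\top W\Phi$. By Theorem~\ref{thm:sketch} applied to two columns, this takes time $\tO(d\poly(pM))$.
\end{enumerate}

\subsection{Refinement on Landmarks}

Let $B=\Phi\Omega$ consist of $t$ rescaled columns of $\Phi$, which we call landmarks. We absorb the regularization by adding $t$ coordinates. Put
\[
\bar\phi_i=\begin{bmatrix}\phi_i\\0\end{bmatrix},\qquad
\bar B=\begin{bmatrix}B\\\sqrt\lambda\,I_t\end{bmatrix}.
\]
A Cholesky factorization of $B^\top B+\lambda I$ gives a $t\times t$ matrix $\Theta$ such that $U=\bar B\Theta$ has orthonormal columns. Let $Y\in\RR^{n\times t}$ have rows $Y_i=\bar\phi_i^\top U$. Let $r_i=(I-UU^\top)\bar\phi_i$ be the residual of point $i$. Since $I-B(B^\top B+\lambda I)^{-1}B^\top=\lambda(BB^\top+\lambda I)^{-1}$, the Gram matrix of the residuals is
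\begin{equation}\label{eq:res}
K-YY^\top=\lambda\,\Phi^\top(BB^\top+\lambda I)^{-1}\Phi .
\end{equation}
The matrix $Y$ has $nt$ entries, so we cannot compute it. The next lemma provides a substitute.

\begin{lem}[Refinement]\label{lem:refine}
Let $M\ge4t$ and $\kappa=\lceil\log_2(M(1+\|B\|_F^2/\lambda))\rceil$. There is a random $\tY\in\RR^{n\times t}$ such that for every $i$ and every fixed $a\in\RR^t$,
\[
\big\|(\tY_i-Y_i)a\big\|_{L^2}\le3\,\|r_i\|\,\|a\|/\sqrt M .
\]
Constructing $\tY$, or computing one of its rows, takes $\kappa\poly(t)$ arithmetic operations and operations (O3). A product with $\tY$ or $\tY^\top$ takes $\kappa$ operations (O1) and $O(\kappa(n+t^2))$ further time.
\end{lem}
\begin{proof}
Let $W_1,\dots,W_\kappa$ be independent sketches with $\nu(W_k-I)\le1/\sqrt M$. The matrices $\bar W_k=W_k\oplus I_t$ satisfy the same bound. Define
\[
N_0=I_t,\qquad N_k=(I-U^\top\bar W_kU)N_{k-1},\qquad H=\sum_{k=1}^\kappa\bar W_kUN_{k-1},\qquad\tY_i=\bar\phi_i^\top H .
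\]
Each of the $t$ coordinates of $N_ka=U^\top(I-\bar W_k)UN_{k-1}a$ has conditional second moment at most $\|N_{k-1}a\|^2/M$. Hence
\begin{equation}\label{eq:contract}
\Ex\|N_ka\|^2\le4^{-k}\|a\|^2 .
\end{equation}
Next, $U^\top H=\sum_k(N_{k-1}-N_k)=I-N_\kappa$. Since $\bar\phi_i=UY_i^\top+r_i$ and $r_i^\top U=0$,
\[
(\tY_i-Y_i)a=\sum_{k=1}^\kappa r_i^\top(\bar W_k-I)UN_{k-1}a\;-\;Y_iN_\kappa a .
\]
The matrix $\bar W_k$ is independent of $N_{k-1}$. So by \eqref{eq:contract} the sum has $L^2$ norm at most $2\|r_i\|\|a\|/\sqrt M$. The last term has $L^2$ norm at most $2^{-\kappa}\|\phi_i\|\|a\|$. By \eqref{eq:res}, $\|\phi_i\|^2\le(1+\|B\|^2/\lambda)\|r_i\|^2$. So this norm is at most $\|r_i\|\|a\|/\sqrt M$.

The costs follow from the identities
\[
U^\top\bar W_kU=\Theta^\top\big(\Omega^\top(\Phi^\top W_k\Phi)\Omega+\lambda I\big)\Theta,\qquad
\tY=\sum_{k=1}^\kappa(\Phi^\top W_k\Phi)\,\Omega\,\Theta N_{k-1}.\qedhere
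\]
\end{proof}

In every use of the lemma we have $BB^\top+\lambda I\approx_{1/2}C+\lambda I$, and hence $\kappa=\tO(1)$.

\subsection{Ridge Leverage Scores}

\begin{lem}\label{lem:dist}
With $M=1440t$, using $O(\log n)$ copies of $\tY$, products with them and operations (O2), one can compute $\rho_1,\dots,\rho_n$ such that $\|r_i\|/4\le\rho_i\le2\|r_i\|$ for all $i$ with high probability.
\end{lem}
\begin{proof}
Let $g=(L_p\oplus I_t)^\top\sigma$, where $\sigma$ is a uniform sign vector, and let $\tY$ be independent of $g$. One operation (O2) gives all $\langle g,\bar\phi_i\rangle$, and from these we get $U^\top g$. By Lemma~\ref{lem:fourth}, every fixed $r$ satisfies $\Ex\langle g,r\rangle^2=\|r\|^2$ and $\Ex\langle g,r\rangle^4\le3e\|r\|^4\le9\|r\|^4$. In particular $\Ex\|U^\top g\|^2=t$. Compute
\[
\xi_i=\langle g,\bar\phi_i\rangle-\tY_iU^\top g=\langle g,r_i\rangle-(\tY_i-Y_i)U^\top g .
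\]
By Lemma~\ref{lem:refine}, the last term has second moment at most $9t\|r_i\|^2/M=\|r_i\|^2/160$.

Take the root mean square of $\xi_i$ over $200$ independent trials. By Chebyshev's inequality, the root mean square of the terms $\langle g,r_i\rangle$ lies in $[\frac12,\frac32]\cdot\|r_i\|$ with probability at least $0.9$. By Markov's inequality, that of the error terms is at most $\|r_i\|/4$ with probability at least $0.9$. So the estimate lies in the required range with probability at least $0.8$. Let $\rho_i$ be the median of $O(\log n)$ independent estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scores}]
Write $\tau_i(\mu)$ for the scores at regularization $\mu$. Start at the least $\mu=2^k\lambda$, $k\ge0$, with $\mu\ge\tr K$. There $u_i=K_{ii}/\mu$ satisfies $\tau_i(\mu)\le u_i\le2\tau_i(\mu)$.

Suppose that $\tau_i(2\mu)\le u_i\le200\tau_i(2\mu)$ for some $\mu\ge\lambda$. Then $2u_i\ge\tau_i(\mu)$ and $\sum_iu_i=O(s)$. Lemma~\ref{lem:sample} gives $t=O(s\log n)$ landmarks with $BB^\top+\mu I\approx_{1/2}C+\mu I$. By \eqref{eq:res} at regularization $\mu$,
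\[
\tfrac23\,\tau_i(\mu)\le\|r_i\|^2/\mu\le2\,\tau_i(\mu).
\]
With $\rho_i$ from Lemma~\ref{lem:dist}, the new values $u_i=24\rho_i^2/\mu$ lie between $\tau_i(\mu)$ and $192\tau_i(\mu)$. We reach $\mu=\lambda$ after $\tO(1)$ rounds. In total we use $\tO(1)$ operations (O1) and (O2) and $\tO(\poly(s))$ operations (O3), all with $M=\tO(s)$.
\end{proof}

\begin{rem}[An explicit additive term]
Suppose that $m\times m$ matrices can be multiplied in $O(m^\omega)$ operations. Then Lemma~\ref{lem:batch} also holds with time $O(n'm^{\omega-1})$ and no additive term. For $n'\ge m$, use square blocks. For $n'<m$, form both Gram matrices in time $O((m/n')n'^{\omega})$. Now use $W_0$ in place of $W$, apply its positive terms by method (ii), and form the $t\times t$ matrices from $O(p)$ Gram matrices of the landmarks. Theorem~\ref{thm:scores} then takes time
\[
\tO\big(p^{\omega}\nnz(X)\,s^{(\omega-1)/2}+ds^2+p^2s^{\omega}\big).
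\]
Take $\omega=2.372$ \cite{ADV25} and $d,p=n^{o(1)}$. This is polynomially smaller than $ns$ whenever $n^{\Omega(1)}\le s\le n^{0.72}$.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:krr}]
The argument is standard. Sample $t=O(s(\log n+1/\eps))$ points with probabilities $\pi_i\propto u_i$. Let $\tilde f$ minimize the objective on the sample, with weights $1/(t\pi_i)$. Let $f^*$ be the true minimizer and $\delta_i=y_i-\langle f^*,\phi_i\rangle$, so that $\sum_i\delta_i\phi_i=\lambda f^*$. The normal equations give
\[
(BB^\top+\lambda I)(\tilde f-f^*)=\zeta,\qquad\zeta=\sum_{i\text{ sampled}}\frac{\delta_i\phi_i}{t\pi_i}-\lambda f^* .
\]
The vector $\zeta$ has mean zero, so $\Ex\|\zeta\|^2_{(C+\lambda I)^{-1}}\le\frac1t\sum_i\delta_i^2\tau_i/\pi_i=O(s/t)\obj(f^*)$. On the event of Lemma~\ref{lem:sample},
$\obj(\tilde f)-\obj(f^*)=\|\tilde f-f^*\|_{C+\lambda I}^2\le4\|\zeta\|^2_{(C+\lambda I)^{-1}}$. Apply Markov's inequality.
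\end{proof}

\subsection{Subspace Embedding}

We prove Theorem~\ref{thm:embed} with error $O(\eps)$ for $\eps\le1/8$. Rescaling $\eps$ then gives the statement.

Put $\lambda'=\eps\lambda$. The function $\mu\mapsto\mu s_\mu$ is nondecreasing, so $\lambda's_{\lambda'}\le\lambda s$. Apply Theorem~\ref{thm:scores} and Lemma~\ref{lem:sample} at regularization $\lambda'$. This gives scores $u_i$ and $t=O(s\eps^{-1}\log n)$ landmarks with $BB^\top+\lambda'I\approx_{1/2}C+\lambda'I$. Fix them, and define $U,Y,r_i$ with $\lambda'$ in place of $\lambda$. By \eqref{eq:res},
\begin{equation}\label{eq:nys}
0\preceq K-YY^\top\preceq2\eps\lambda I,\qquad\|r_i\|^2\le2\lambda'u_i,\qquad\sum_i\|r_i\|^2\le2\lambda s .
\end{equation}
It remains to approximate $Y$ within $\eps\sqrt\lambda$ in operator norm.

\begin{lem}[Damping]\label{lem:damp}
Let $\theta>0$ and $M\ge\max\{4t,36\lambda s/\theta\}$. There is a random pair $(\tY,Q)$, with $\tY$ represented as in Lemma~\ref{lem:refine} and $Q$ an explicit symmetric $t\times t$ matrix, such that
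\[
\|(\tY-Y)(I-Q)\|^2\le2\theta\qquad\text{and}\qquad\Ex Q^2\preceq I/2 .
\]
With high probability the pair can be generated by $\tO(1)$ operations (O1), $\tO(\poly(t))$ operations (O3), and $\tO(n+\poly(t))$ further time.
\end{lem}
\begin{proof}
Draw $\tY$ and let $E=\tY-Y$. Lemma~\ref{lem:refine} and \eqref{eq:nys} give $\Ex E^\top E\preceq(18\lambda s/M)I\preceq\theta I/2$.

\emph{Row norms.} Draw $O(\log n)$ uniform vectors $a\in\{\pm1\}^t$. By the Johnson--Lindenstrauss lemma \cite{Ach03}, with high probability the average of $(E_ia)^2$ is within a factor $2$ of $\|E_i\|^2$ for every $i$. For each $a$, multiply $a$ by $O(\log n)$ fresh copies of $\tY$ and take the coordinate-wise median. By Lemma~\ref{lem:refine} and Chebyshev's inequality, with high probability coordinate $i$ of the median is within $\beta_i=9\sqrt{2\lambda'u_it/M}$ of $Y_ia$. Subtract it from $\tY_ia$, and let $\eta_i$ be the root mean square of these differences over the vectors $a$. Then $w_i=2(\eta_i+\beta_i)^2$ satisfies
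\[
\|E_i\|^2\le w_i=O(\|E_i\|^2+\beta_i^2).
\]
We have $\Ex\|E\|_F^2\le\theta t$ and $\sum_i\beta_i^2=O(\theta t)$. So for a large constant $c$, the test $\sum_iw_i\le c\,\theta t$ passes with probability at least $1/2$. Repeat from the start until it passes. This conditioning at most doubles the second moment, so now $\Ex E^\top E\preceq\theta I$.

\emph{Gram matrix.} Apply Lemma~\ref{lem:sample} to the rows of $E$, with regularization $\theta$ and weights $w_i/\theta$. It selects $O(t\log n)$ rows, which we compute exactly by (O3). This gives $G\succeq0$ with
\begin{equation}\label{eq:gram}
G+\theta I\approx_{1/2}E^\top E+\theta I
\end{equation}
with high probability. To define the pair in the statement, replace $G$ by $E^\top E$ when \eqref{eq:gram} fails. The algorithm agrees with this definition with high probability.

\emph{Damping.} Let $Q=G(G+\theta I)^{-1}$, so that $I-Q=\theta(G+\theta I)^{-1}$. By \eqref{eq:gram}, $E^\top E\preceq2(G+\theta I)$. Hence
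\[
(I-Q)E^\top E(I-Q)\preceq2\theta^2(G+\theta I)^{-1}\preceq2\theta I .
\]
Since $(x+\theta)^2\ge4\theta x$, we have $Q^2\preceq G/(4\theta)$. By \eqref{eq:gram} again, $\Ex G\preceq\frac32\Ex E^\top E+\frac12\theta I\preceq2\theta I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Let $J=\lceil c\log(nt(2+\tr(K)/\lambda)/\eps)\rceil$ for a large constant $c$. Let $\theta=\eps^2\lambda/(8J^2)$, so that we may take $M=\tO(s/\eps^2)$. Draw $J$ independent pairs $(\tY^{(k)},Q_k)$ from Lemma~\ref{lem:damp}, and define
\[
Z^\top=\sum_{k=1}^J\tY^{(k)}(I-Q_k)\,Q_{k-1}\cdots Q_1 .
\]
A product with $Z$ or $Z^\top$ takes $\tO(1)$ operations (O1). We have $\|Q_k\|\le1$ and $\sum_k(I-Q_k)Q_{k-1}\cdots Q_1=I-Q_J\cdots Q_1$. Hence
\[
\|Z^\top-Y\|\le J\sqrt{2\theta}+\|Y\|\,\|Q_J\cdots Q_1\|_F .
\]
The first term equals $\eps\sqrt\lambda/2$. By independence, $\Ex\|Q_J\cdots Q_1\|_F^2\le t2^{-J}$. Also $\|Y\|^2\le\tr K$. So Markov's inequality gives $\|Z^\top-Y\|\le\eps\sqrt\lambda$ with high probability. Then for every $v$,
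\[
\big|\|Zv\|^2-\|Y^\top v\|^2\big|\le2\eps\sqrt\lambda\,\|v\|\,\|Y^\top v\|+\eps^2\lambda\|v\|^2\le2\eps\big(\|Y^\top v\|^2+\lambda\|v\|^2\big).
\]
Together with \eqref{eq:nys}, this gives $Z^\top Z+\lambda I\approx_{4\eps}K+\lambda I$.

It follows that \eqref{eq:dual} holds, with error $4\eps/(1-4\eps)$, for the vector
\[
(Z^\top Z+\lambda I)^{-1}y=\lambda^{-1}\big(y-Z^\top(ZZ^\top+\lambda I)^{-1}Zy\big).
\]
To compute it we precondition the $t\times t$ system. The calculation above, transposed, gives $ZZ^\top+\lambda I\approx_{2\eps}Y^\top Y+\lambda I$. Let $U_0=B\Theta$ be the top block of $U$. Then $\|U_0\|\le1$ and $Y^\top Y=U_0^\top CU_0$. So the choice of $B$ gives $U_0^\top BB^\top U_0+\lambda I\approx_{1/2}Y^\top Y+\lambda I$. The left side is computable from $B^\top B$. With this preconditioner, Richardson iteration reduces the error by a constant factor per step. Since $\|Z\|^2/\lambda=O(1+\tr(K)/\lambda)$, the solver contributes error at most $\eps$ to \eqref{eq:dual} after $\tO(1)$ steps.
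\end{proof}

\section{Subspace Embedding for the Gaussian Kernel}\label{sec:gauss}

The Gaussian kernel is a product of $d$ one-dimensional kernels. Each of them has sparse approximate features on the whole real line, so no bound on the radius is needed.

\begin{lem}\label{lem:line}
For every integer $L\ge1$ there is a map $\psi:\RR\to\RR^{\mathbb Z}$ such that $\psi(x)$ has at most $2L+1$ nonzeros, is computable in time $O(L)$, and satisfies $\langle\psi(x),\psi(y)\rangle=e^{-(x-y)^2/2}+O(e^{-L})$ for all $x,y$.
\end{lem}
\begin{proof}
Let $h=L^{-1/2}$ and $\psi^0(x)_j=(2/\pi)^{1/4}\sqrt h\,e^{-(x-jh)^2}$. Put $c=(x+y)/2$. Completing the square and applying Poisson summation gives
\[
e^{(x-y)^2/2}\langle\psi^0(x),\psi^0(y)\rangle=h\sqrt{2/\pi}\sum_{j\in\mathbb Z}e^{-2(jh-c)^2}=\sum_{k\in\mathbb Z}e^{-\pi^2k^2L/2}\cos(2\pi kc/h).
\]
The right side is $1+O(e^{-L})$. Obtain $\psi(x)$ by deleting the entries with $|x-jh|>\sqrt L$. The deleted part has squared norm at most $2\sum_{k\ge0}e^{-2L-4k}=O(e^{-2L})$.
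\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
It suffices to run the algorithms on a Gram matrix $\widehat K$ with
\begin{equation}\label{eq:close}
\|K-\widehat K\|\le\frac{\eps\lambda}{2(n+\lambda)} .
\end{equation}
Indeed, then $\widehat K+\lambda I\approx_\eps K+\lambda I$, so Theorem~\ref{thm:embed} transfers after rescaling $\eps$. Also $\tau_i=1-\lambda[(K+\lambda I)^{-1}]_{ii}$ changes by at most $\|K-\widehat K\|/\lambda$ when $K$ is replaced by $\widehat K$. This is at most $\tau_i/2$, because $\tau_i\ge1/(n+\lambda)$. So the statistical dimensions agree up to a constant factor, and twice the computed score lies between $\tau_i$ and $600\tau_i$.

For (1), let the columns of $X_j$ be the images under $\psi$ of the $j$th coordinates of the points. Keep only the rows that occur. The Gram matrix of $X_1\odot\cdots\odot X_d$ differs from $K$ by $O(de^{-L})$ in each entry, once $L\ge\log d$. So \eqref{eq:close} holds for some $L=\tO(1)$. Section~\ref{sec:sub} uses the feature matrix only through (O1)--(O3). We implement these with $p=d$ and $z=O(nL)$. The first term of the minimum in Theorem~\ref{thm:sketch} does not depend on the number of rows of $X_j$, and it gives the stated time.

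For (2), truncate the Taylor series as in \cite{AKK20}. Use the features $e^{-\|x\|^2/2}\bigoplus_{l=0}^{q'}x^{\otimes l}/\sqrt{l!}$. Each kernel entry changes by at most $\sum_{l>q'}r^{2l}/l!$, so \eqref{eq:close} holds for some $q'=\tO(q)$. Each of the $q'+1$ blocks is a column-wise tensor product, with the scaling absorbed in one factor. Take direct sums of the sketches of the blocks. The bound on $\nu(W-I)$ is preserved by Lemma~\ref{lem:mult}(a). The bounds of Lemma~\ref{lem:fourth} are preserved by linearity and the triangle inequality in $L^2$. So (O1)--(O3) cost at most $q'+1$ times as much as for degree $q'$.
\end{proof}

\appendix
\section{Lower Bound for the Cubic Kernel}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=\lceil8a\rceil+11$, and take a $3$-uniform hypergraph on $N$ vertices with $N$ large. For every set $\sigma$ of $k-3$ vertices define $x_\sigma\in\{0,1\}^d$, where $d=\binom N2+1$. The last coordinate is $1$. Coordinate $\{b,c\}$ is $1$ exactly when $\sigma\cup\{b,c\}$ is a clique of size $k-1$. These points can be listed in time $O(N^{k-1})$. Define the cubic form
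\[
f(x)=\sum_{\text{hyperedges }\{b,c,e\}}x_{\{b,c\}}\,x_{\{c,e\}}\,x_{\{b,e\}}=\langle F,x^{\otimes3}\rangle,\qquad\|F\|^2\le N^3 .
\]
Every triple in $\sigma\cup\{b,c,e\}$ other than $\{b,c,e\}$ omits one of $b,c,e$. So $f(x_\sigma)\ge1$ if $\sigma$ extends to a $k$-clique, and $f(x_\sigma)=0$ otherwise.

Put $\lambda=N^{-16}$. Both instances below have $n=\Theta(N^{k-3})$, $d\le N^2$ and $s\le1+d^3=O(N^6)$. So the assumed algorithm takes time
\[
O\big(N^{k-1+6\gamma}+N^{k-6\gamma}+N^{8a}\big)=O(N^{k-6\gamma}).
\]
The remaining steps take time $\tO(n+N^9)$. It is therefore enough to show that either output decides whether there is a $k$-clique.

\paragraph{Leverage scores.} Run the algorithm on the points $x_\sigma$, and sample $O(s\log n)$ of them by Lemma~\ref{lem:sample}. If there is a $k$-clique, then $F^\top CF\ge1$. Hence $F^\top BB^\top F\ge\frac12(1-\lambda\|F\|^2)>0$, so $f$ is nonzero at some sampled point. If there is no $k$-clique, $f$ vanishes at all points. Evaluate $f$ on the sample to decide.

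\paragraph{Regression.} Give each $x_\sigma$ the label $0$. Add the $O(d^3)$ points $w$ that are sums of one, two or three standard basis vectors, with repetition allowed. Give each such $w$ the label $f(w)$. If there is no $k$-clique, then $\min\obj\le\lambda\|F\|^2\le N^{-13}$.

Suppose that $f(x_\sigma)\ge1$ for some $\sigma$, and let $g$ be any cubic form. By the polarization identity, each entry of the symmetric coefficient tensor of $g-f$ is $1/6$ times a signed sum of seven values of $g-f$ at added points. So if $|g(w)-f(w)|\le1/(4d^3)$ at every added point, then $|g(x_\sigma)-f(x_\sigma)|\le7/24$, and $g(x_\sigma)\ge1/2$. In either case the squared loss of $g$ is at least $1/(16d^6)$. Thus $\min\obj\ge N^{-12}/16$.

Finally, $\min\obj=\lambda y^\top\alpha$. By the Cauchy--Schwarz inequality, \eqref{eq:dual} with $\eps=1/2$ gives
\[
|y^\top(\tilde\alpha-\alpha)|\le\|\alpha\|_{K+\lambda I}\,\|\tilde\alpha-\alpha\|_{K+\lambda I}\le\tfrac12\,y^\top\alpha .
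\]
So $\lambda y^\top\tilde\alpha$ separates the two cases.
\end{proof}

\end{document}
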